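\documentclass[leqno,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\newtheorem{cor}[thm]{Corollary}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Af}{\mathbb{A}_f}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\go}{\mathfrak{o}}
\newcommand{\gp}{\mathfrak{p}}
\newcommand{\Sh}{\mathrm{Sh}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\OO}{\mathrm{O}}
\newcommand{\Sp}{\mathrm{Sp}}
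\newcommand{\der}{\mathrm{der}}
\newcommand{\inv}{^{-1}}
\newcommand{\bs}{\backslash}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dv}{div}

\begin{document}

\begin{center}
{\Large\textbf{Symmetries for Algebraic Cycles on Shimura Varieties\\[0.1cm]
and a Characterization of Special Cycles}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\medskip
\noindent
\textbf{Abstract.}\
We determine which subvarieties of a Shimura variety occur in a cycle annihilated by a nonzero Hecke operator at a hyperspecial prime. The answer depends only on the rank of $G/H$, where $H$ is the algebraic stabilizer of the subvariety, and for the natural cycle attached to the subvariety we find the whole annihilator. The proof rests on a theorem about Hecke modules of $p$-adic homogeneous spaces with arbitrary reductive stabilizer. As an application, Kudla's special cycles of codimension less than half the dimension are characterized by symmetries which extend those found by Heim and Murase for Borcherds lifts.

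\section{Introduction}
\subsection{The main results}

Let $(G,\cD)$ be a Shimura datum with $G$ semisimple, and let
\[
 \Sh_K=G(\Q)\bs \cD\times G(\Af)/K
\]
be the associated complex Shimura variety. Let $p$ be a prime such that $K=K_pK^p$ with $K_p$ hyperspecial. The complex Hecke algebra $\cH_p$ of $(G(\Q_p),K_p)$ is an integral domain whose dimension is the $\Q_p$-rank of $G$. It acts on the algebraic cycles of $\Sh_K$ with complex coefficients. We impose no equivalence relation on cycles, and we call the elements of
\[
 \Ann_p(Z)=\{\tau\in\cH_p\mid Z|\tau=0\}
\]
the \emph{symmetries} of the cycle $Z$ at $p$.

Heim and Murase (\cite{HM1}) found an identity between two families of Hecke translates which holds for Siegel theta functions, Borcherds lifts and automorphic Green functions on $\OO(2,n)$. They suggested that Heegner divisors should have symmetries of their own. This raises two questions: which subvarieties have symmetries, and do the symmetries characterize the special cycles? We answer the first for every Shimura variety, and the second for orthogonal Shimura varieties below the middle codimension.

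An irreducible component $Y\subset\cD$ of the inverse image of a subvariety is called a \emph{branch}. Let $H_Y$ be the largest connected $\Q$-subgroup of $G$ such that $H_Y(\R)^+$ preserves $Y$. We will see that $H_Y$ is reductive. For $g\in G(\Af)$, the image of $Y\times H_Y(\Af)g$ in $\Sh_K$ is a finite union of subvarieties, and we denote this reduced cycle by $Z(Y,g)$.

The highest weights which occur in the coordinate ring of $H_Y\bs G$ generate a lattice. Let $\rk_p(G/H_Y)$ be the rank of its $\Q_p$-rational part; for split $G$ this is the usual rank of a homogeneous space. The rational part defines a torus $\Xi_{H_Y}$ of Satake parameters of dimension $\rk_p(G/H_Y)$ (for a precise definition, see Section 2). We write $\delta^{1/2}$ for the Satake parameter of the trivial representation.

\begin{thm}\label{th:A}
Let $Y$ be a branch.
\begin{enumerate}
\item Every cycle $Z$ in which $Y$ occurs satisfies
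\[
 \dim \cH_p/\Ann_p(Z)\ge \rk_p(G/H_Y).
\]
\item For $Z=Z(Y,g)$ equality holds, and $\Ann_p(Z)$ is the prime ideal of all operators whose Satake transform vanishes on $\delta^{1/2}\,\Xi_{H_Y}$.
\end{enumerate}
In particular, $Y$ occurs in a cycle with a nonzero symmetry at $p$ if and only if $\rk_p(G/H_Y)$ is smaller than the $\Q_p$-rank of $G$.
\end{thm}

\begin{cor}\label{cor:B}
Suppose that $G$ is $\Q$-simple. If a cycle of positive codimension has a nonzero symmetry at one prime, then each of its components lies in a proper special subvariety.
\end{cor}

To state the applications, let $V$ be a quadratic space over a totally real field $F$, of signature $(2,n)$ at one real place and negative definite at the others, and let $G=\mathrm{Res}_{F/\Q}\SO(V)$. A totally negative definite subspace $U\subset V$ of dimension $r$ defines a subdomain $\cD_U$ of codimension $r$. The \emph{special cycles} $Z(\beta,\varphi)$ of Kudla (\cite{Ku}) are weighted sums of the $\cD_U$. For $r=1$ they are the Heegner divisors.

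At a good prime $\gp$ of $F$ (see \textbf{4.1}), a cycle $Z$ is a family of analytic cycles $Z(g,L)$ on $\cD$, where $g$ is an adelic element away from $\gp$ and $L$ is a self-dual lattice in $V_\gp$. Let $M$ be a lattice whose discriminant form is a split space of dimension $2r+2$ over the residue field. The self-dual lattices containing $M$ fall into two families $\cL^{\pm}(M)$. We say that $Z$ satisfies the \emph{symmetry of degree $r$} at $\gp$ if
\begin{equation}\label{eq:sym}
 \sum_{L\in\cL^+(M)}Z(g,L)=\sum_{L\in\cL^-(M)}Z(g,L)
\end{equation}
for all $g$ and $M$. For $r=1$ this is the additive symmetry of \cite{HM1}.

\begin{thm}\label{th:C}
Let $Z$ be a cycle of pure codimension $r$ on $\Sh_K$, where $1\le r<n/2$.
\begin{enumerate}
\item Let $p$ be a good prime. Then $\Ann_p(Z)\ne0$ if and only if every branch of $Z$ is a component of some $\cD_U$.
\item If $Z$ is a linear combination of special cycles $Z(\beta,\varphi)$, then it satisfies the symmetry of degree $r$ at all good primes. Conversely, if $Z$ satisfies this symmetry at almost all primes, then it is such a linear combination.
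\end{enumerate}
\end{thm}

Assertion (i) fails for $r=n/2$ (see \textbf{8.1}). Replacing sums by products in (\ref{eq:sym}) gives the multiplicative symmetry for automorphic forms (see Section 5).

\begin{cor}\label{cor:D}
Let $n\ge3$. A meromorphic automorphic form on $\Sh_K$ satisfies the multiplicative symmetry at almost all primes if and only if its divisor is a linear combination of Heegner divisors.
\end{cor}

Finally we return to general $G$ and state the spectral form of Theorem \ref{th:A}.

\begin{cor}\label{cor:E}
Suppose that $\Sh_K$ is compact. A cycle of pure dimension has the same symmetries as its automorphic Green function. The Satake parameters at $p$ of the Hecke--Maass forms $\phi$ with $\int_{Z(Y,g)}\overline{\phi}\ne0$ form a Zariski dense subset of $\delta^{1/2}\,\Xi_{H_Y}$, up to the action of the Weyl group.
\end{cor}

\noindent
\textbf{Remark.}\quad
Heim and Murase (\cite{HM2}) proved that a holomorphic form with the multiplicative symmetries is a Borcherds lift, for lattices over $\Z$ which split two hyperbolic planes. Their proof uses Jacobi forms, and so needs a cusp. Edixhoven and Yafaev (\cite{EY}) use a different Hecke-theoretic criterion for special subvarieties, namely containment in a Hecke translate.

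\bigskip
\noindent
\textbf{Remark.}\quad
Theorem \ref{th:A} is deduced from a local result, Theorem \ref{th:local}. For split groups and \emph{spherical} varieties, part (ii) of that result is due to Sakellaridis (\cite{Sa}, Theorem 6.2.1), and the form of the answer is taken from his work. The stabilizers $H_Y$ are usually not spherical, and we need a different method, based on convexity in the Bruhat--Tits building. The corresponding theory for invariant differential operators on arbitrary smooth $G$-varieties is due to Knop (\cite{Kn}). The existence of Hecke relations for theta series goes back to Eichler's commutation relation and to Rallis (\cite{Ra}), so the substance of Theorem \ref{th:C} is in the converse assertions.

\subsection{The organization of the paper}
Section 2 introduces the rank of a homogeneous space and states the local theorem. Assuming it, we prove Theorem \ref{th:A} and Corollary \ref{cor:B} in Section 3, and Theorem \ref{th:C} in Section 4. Sections 5 and 6 treat Borcherds lifts and automorphic Green functions. The local theorem is proved in Section 7, which uses only the definitions of Section 2. Section 8 contains examples.

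\subsection{Notation}
The identity component of a real Lie group $S$ is denoted by $S^+$, and the derived group of a reductive group $M$ by $M^{\der}$. For a parabolic subgroup $P=MN$ over a local field, $\delta_P(m)$ is the absolute value of the determinant of $m$ on the Lie algebra of $N$. The dimension of a ring is its Krull dimension.

\section{Hecke operators and homogeneous spaces}

Let $k$ be a finite extension of $\Q_p$ with ring of integers $\go$, prime element $\varpi$ and residue field $\kappa$ of order $q$. In this section and in Section 7, $G$ is a connected reductive group scheme over $\go$ and $K=G(\go)$. We fix subgroups $A\subset T\subset B=TN_B$ over $\go$, where $A$ is a maximal split torus, $T$ is a maximal torus and $B$ is a Borel subgroup. Let $\cW$ be the relative Weyl group and put $\delta=\delta_B$.

The Hecke algebra $\cH$ of $(G(k),K)$ acts on functions on $G(k)/K$ by
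\[
 (f|\tau)(g)=\int_{G(k)}f(gh)\tau(h)\,dh\qquad(\vol(K)=1).
\]
Let $\Xi$ be the complex torus of characters of $T(k)/T(\go)$. For $\chi\in\Xi$, the function on $N_B(k)\bs G(k)/K$ which equals $\delta^{1/2}\chi$ on $T(k)$ is an eigenfunction of $\tau$. We denote the eigenvalue by $\widehat\tau(\chi)$. The map $\tau\mapsto\widehat\tau$ is the Satake isomorphism $\cH\simeq\C[\Xi]^{\cW}$ (\cite{Ca}).

Let $H$ be a connected reductive $k$-subgroup of $G$; no condition on its reduction is imposed. Then $X=H\bs G$ is affine. Let $R=\bar k[X]$, on which $G$ acts by right translation. Let $\Lambda$ be the group of characters of $T$ generated by the highest weights of $R$, and let $\Lambda_k$ be the subgroup of those defined over $k$. We put
\[
 \rk_k(G/H)=\operatorname{rank}\Lambda_k,\qquad
 \Xi_H=\Bigl\{\,\prod_i|\lambda_i|^{s_i}\Bigm|\lambda_i\in\Lambda_k,\ s_i\in\C\Bigr\},
\]
and we write $\rk_p$ when $k=\Q_p$. The group $\Xi_H$ is a subtorus of $\Xi$ of dimension $\rk_k(G/H)$. Hence
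\[
 I_H=\{\tau\in\cH\mid \widehat\tau=0\text{ on }\delta^{1/2}\,\Xi_H\}
\]
is a prime ideal with $\dim\cH/I_H=\rk_k(G/H)$.

\begin{theorem}\label{th:local}
Let $f$ be a nonzero function on $G(k)/K$ whose support lies in finitely many $H(k)$-orbits.
\begin{enumerate}
\item We have $\dim\cH/\Ann(f)\ge\rk_k(G/H)$.
\item If $f$ is left $H(k)$-invariant, then $\Ann(f)=I_H$.
\end{enumerate}
\end{theorem}

The proof is given in Section 7.

\section{Cycles on Shimura varieties}

\subsection{Multiplicity functions}
We use the notation of the introduction. Changes of level and Hecke translations are finite maps, so the notion of a branch depends neither on $K$ nor on the element $g$ used to map $\cD$ to $\Sh_K$. The irreducible subvarieties of $\Sh_K$ correspond to the $G(\Q)$-orbits of pairs $(Y,gK)$ with $Y$ a branch. We identify a cycle $Z$ with its pullback, which is a family of analytic cycles
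\[
 Z(g)=\sum_Y m_Y(g)\,Y\qquad(g\in G(\Af)/K).
\]
Here $m_{\gamma Y}(\gamma g)=m_Y(g)$ for $\gamma\in G(\Q)$, and the pairs $(Y,gK)$ with $m_Y(g)\ne0$ form finitely many orbits. We say that $Y$ \emph{occurs} in $Z$ if $m_Y\neq0$. The cycle $Z|\tau$ has the multiplicity functions $m_Y|\tau$.

Let $G(\Q)_Y$ be the stabilizer of $Y$ in $G(\Q)$. It normalizes $H_Y$, and the support of $m_Y$ is a finite union of double cosets $G(\Q)_Y\,gK$.

\subsection{The stabilizer of a branch}
Fix a branch $Y$ and a neat arithmetic subgroup $\Gamma\subset G(\Q)\cap G(\R)^+$. Let $S$ be the stabilizer of $Y$ in $G(\R)$ and put $\Gamma_Y=\Gamma\cap S$. The identity component $G'$ of the Zariski closure of $\Gamma_Y$ is the algebraic monodromy group of the image of $Y$. We use the following theorem of Deligne, Andr\'e and Moonen (\cite{An}; \cite{Mo}, 3.6 and 3.7). The group $G'$ is normal in the derived group of the generic Mumford--Tate group of $Y$, and $Y$ lies in an orbit $\cD'$ of $G'(\R)^+$ which is a totally geodesic copy of the hermitian symmetric domain of $G'$.

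\begin{proposition}\label{prop:stab}
\begin{enumerate}
\item The group $H_Y$ is reductive.
\item There is a compact set $C\subset G(\Af)$ with $G(\Q)_Y\subset H_Y(\Q)\,C$.
\item If $\cD'$ is irreducible and $Y\ne\cD'$, then $H_Y(\R)^+$ fixes $\cD'$ pointwise.
\end{enumerate}
\end{proposition}

\begin{proof}
We first show that $\Gamma_Y$ is a lattice in $S$. The quotient $\Gamma_Y\bs Y$ maps generically injectively onto an algebraic subvariety of $\Gamma\bs\cD$. It has finite volume, because the invariant metric has Poincar\'e growth at the boundary (\cite{Mu}). The group $S$ acts properly on $Y$ and preserves the volume. Let $ds$ be a left Haar measure on $S$. Choose a nonzero continuous function $c\ge0$ of compact support on $Y$ with $\int_Sc(s\inv y)\,ds\le1$ for all $y$, and a measurable function $b\ge0$ with $\sum_{\gamma\in\Gamma_Y}b(\gamma y)=1$. Then
\[
 \vol(\Gamma_Y\bs Y)\ge\int_Y\int_S b(y)\,c(s\inv y)\,ds\,dy
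 =\vol(\Gamma_Y\bs S)\int_Yc(y)\,dy ,
\]
which proves the claim. It follows that $S^+\Gamma_Y$ has finite index in $S$, and that $\Gamma_Y\cap S^+$ is a lattice in $S^+$.

Let $\cD''\subset\cD'$ be the smallest complete totally geodesic complex submanifold containing $Y$. It is preserved by $S$. Its stabilizer in $G(\R)$ is semialgebraic and contains $\Gamma_Y$, hence contains $G'(\R)^+$. Thus $\cD''=\cD'$, and $S$ preserves $\cD'$.

The pointwise stabilizer $J$ of $\cD'$ in $G(\R)$ is a compact normal subgroup of $S$. The Lie algebra of $S$ is normalized by $\Gamma_Y$ and therefore by $G'$. So $\mathrm{Lie}(S/J)$ is an ideal of $\mathrm{Lie}(\mathrm{Aut}\,\cD')$, and
\[
 S^+=G_1J^+,
\]
where $G_1$ is a product of noncompact simple factors of $G'(\R)^+$. If $\cD'$ is irreducible, then $G_1$ is either trivial or transitive on $\cD'$. This proves (iii).

Since $S^+$ is the identity component of a real algebraic group, $H_Y$ is the identity component of the Zariski closure of $G(\Q)\cap S^+$. Borel's density theorem, applied to $\Gamma_Y\cap S^+$, gives $G_1\subset H_Y(\R)^+\subset G_1J^+$. This proves (i). Finally, $(G(\Q)\cap S^+)\Gamma_Y$ has finite index in $G(\Q)_Y$, the group $H_Y(\Q)$ contains a subgroup of finite index of $G(\Q)\cap S^+$, and $\Gamma_Y$ has compact closure in $G(\Af)$. These three facts give (ii).
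\end{proof}

\subsection{Proof of Theorem \ref{th:A} and Corollary \ref{cor:B}}
Let $Z$ be a cycle. For $g^p\in G(\Af^p)$, define a function on $G(\Q_p)/K_p$ by $f(h)=m_Y(hg^p)$. By Proposition \ref{prop:stab} (ii), its support lies in finitely many $H_Y(\Q_p)$-orbits. If $Y$ occurs in $Z$, then $f\ne0$ for some $g^p$. Since $\Ann_p(Z)\subset\Ann(f)$, Theorem \ref{th:local} (i) gives Theorem \ref{th:A} (i).

The set $H_Y(\Af)gK/K$ consists of finitely many orbits of $H_Y(\Q)\cap H_Y(\R)^+$, by the finiteness of class numbers. Hence $Z(Y,g)$ is a cycle. Its branches are the $G(\Q)$-translates of $Y$, and $m_Y$ is the characteristic function of $G(\Q)_YH_Y(\Af)gK$. Thus $\tau$ annihilates $Z(Y,g)$ if and only if it annihilates all the functions $f$. They are left $H_Y(\Q_p)$-invariant and not all zero, so Theorem \ref{th:local} (ii) gives Theorem \ref{th:A} (ii).

Now let $G$ be $\Q$-simple, and let $Y$ be a branch of positive codimension whose generic Mumford--Tate group is $G$. If $Y$ is a point, then $H_Y$ centralizes its Mumford--Tate group, so $H_Y=1$. Otherwise $G'\ne1$, so $G'=G$. Then $H_Y$ is a proper connected normal subgroup of $G$, and again $H_Y=1$. In both cases $\rk_p(G/H_Y)=\dim\cH_p$, and Corollary \ref{cor:B} follows. \qed

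\section{Special cycles}

Let $(V,Q)$ be as in the introduction, with bilinear form $(x,y)=Q(x+y)-Q(x)-Q(y)$, and let $\sigma$ be the indefinite real place. Then $\cD$ is the set of isotropic lines $z\subset V_\sigma\otimes\C$ with $(z,\bar z)>0$, and $\cD_U=\{z\in\cD\mid z\perp U\}$. Both have two components. Throughout this section $1\le r<n/2$, and $\Af$ denotes the finite adeles of $F$ when it is applied to an object over $F$.

Let $\beta$ be a totally negative definite symmetric matrix of degree $r$ over $F$, and let $\varphi$ be a $K$-invariant Schwartz function on $V(\Af)^r$. The special cycle $Z(\beta,\varphi)$ is given by
\begin{equation}\label{eq:kudla}
 Z(\beta,\varphi)(g)=\sum_{x\in V^r,\ ((x_i,x_j))=\beta}\varphi(g\inv x)\,\cD_{Fx_1+\dots+Fx_r}
\end{equation}
(\cite{Ku}, \S5).

\subsection{The symmetry of degree $r$}
We call a prime $\gp$ of $F$ \emph{good} if it is odd and $K=K_\gp K^\gp$, where $K_\gp$ is the stabilizer of a self-dual lattice $L_0\subset V_\gp$. A rational prime is good if it is unramified in $F$ and all primes above it are good. Fix a good prime $\gp$ with prime element $\varpi$. We identify $\SO(V_\gp)/K_\gp$ with the set $\cL$ of self-dual lattices.

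Let $\nu$ be the spinor norm, so that $\nu(s_w)=Q(w)$ for the reflection $s_w$. Since $\nu$ takes unit values on $\OO(L_0)$, we may define a function on $\cL$ by
\[
 \sgn(hL_0)=(-1)^{\ord\nu(h)}\qquad(h\in\OO(V_\gp)).
\]

In what follows, $M$ denotes a lattice with $\gp M^*\subset M\subset M^*$ such that $(M^*/M,\varpi Q)$ is split of dimension $2r+2$. The lattices $L\in\cL$ containing $M$ correspond to the maximal isotropic subspaces of $M^*/M$, and $\cL^\pm(M)$ are the two families of such subspaces. If $w\in M^*$ has anisotropic image in $M^*/M$, then $\ord Q(w)=-1$. Hence $s_w$ preserves $M$, exchanges the two families and changes the sign of every lattice. These reflections generate $\OO(M^*/M)$, so the two families are distinguished by $\sgn$. For a function $f$ on $\cL$, the symmetry of degree $r$ therefore reads
\begin{equation}\label{eq:symf}
 \sum_{L\supset M}\sgn(L)f(L)=0\qquad\text{for all }M.
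\end{equation}

In the situation of \cite{HM1}, we have $L_0=\mathrm{M}_2(\Z_p)\oplus L_1$ with the determinant form on the first summand. Take $M=\mathrm{M}_2(\Z_p)a_0\oplus L_1$, where $a_0$ is integral of determinant $p$. The two families consist of the lattices $a\inv\mathrm{M}_2(\Z_p)a_0\oplus L_1$ and $\mathrm{M}_2(\Z_p)a\inv a_0\oplus L_1$, with $a$ integral of determinant $p$. After a change of variable, the two sums in (\ref{eq:sym}) are the operators $T_p^{\uparrow}$ and $T_p^{\downarrow}$ of that paper.

\begin{lemma}\label{lem:direct}
Let $V_\gp=U\oplus W$ be an orthogonal decomposition with $\dim U=r$.
\begin{enumerate}
\item Every $\OO(W)$-invariant function on $\cL$ satisfies \textup{(\ref{eq:symf})}.
\item Let $f$ be invariant under the spinor kernel of $\SO(W)$. Then $f=f_++f_-$, where $f_+$ and $\sgn\cdot f_-$ are $\OO(W)$-invariant and supported in $\OO(W)\supp f$. We have $f_-=0$ if and only if $f$ is $\SO(W)$-invariant.
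\end{enumerate}
\end{lemma}

\begin{proof}
The image of $M^*\cap W$ in $M^*/M$ has dimension at least $r+2$. So some $w\in M^*\cap W$ has anisotropic image, and $s_w\in\OO(W)$ exchanges the two families. This proves (i).

For $L\in\cL$, the image of $L\cap W$ in $L/\gp L$ has codimension $r$, so the form on it has rank at least $n+2-2r\ge3$. Hence every unit is of the form $Q(w)$ with $w\in L\cap W$, and the corresponding reflections fix $L$. If $h\in\OO(W)$ and $\ord\nu(h)$ is even, some product of these reflections has the same determinant and spinor norm as $h$. Thus $f(hL)=f(L)$. The elements $h$ of this kind form a subgroup of index two which does not contain $\SO(W)$, and (ii) follows.
\end{proof}

\begin{lemma}\label{lem:twist}
In Lemma \textup{\ref{lem:direct} (ii)}, suppose that $f$ satisfies \textup{(\ref{eq:symf})} and is supported on finitely many orbits of $\OO(U)\times\OO(W)$. Then $f_-=0$.
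\end{lemma}

\begin{proof}
Both $f_-=f-f_+$ and $\sgn\cdot f_-$ satisfy (\ref{eq:symf}). Hence the sum of $f_-$ over each single family $\cL^\pm(M)$ vanishes. Suppose that $f_-\ne0$, and choose $L$ in its support such that the volume of $L\cap U$ is minimal.

Let $\overline U$ be the image of $L\cap U$ in $L/\gp L$. There is an isotropic subspace $E$ of dimension $r+1$ with $\overline U\cap E^\perp=0$. Indeed, $L/\gp L$ contains a hyperbolic space $E\oplus E'$ with $\dim E=r+1$. The possibly degenerate space $\overline U$ is isometric to the graph of a linear map from an $r$-dimensional subspace of $E'$ to $E$, and by Witt's theorem we may take it to be this graph.

Let $M\subset L$ be the inverse image of $E^\perp$. Then $\varpi M^*$ is the inverse image of $E$, and $M$ is a lattice of the required kind. Since $\overline U\cap E=0$, we have $M^*\cap U=L\cap U$. The image of $L\cap U$ in $M^*/M$ is isotropic of dimension $r$, so it lies in exactly one maximal isotropic subspace of each family. Hence $L'\cap U\subsetneq L\cap U$ for every other member $L'$ of the family of $L$. The sum of $f_-$ over this family is therefore $f_-(L)\ne0$, a contradiction.
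\end{proof}

\subsection{Proof of Theorem \ref{th:C} (i)}
Suppose that $\Ann_p(Z)\ne0$, and let $Y$ be a branch of $Z$. A complete totally geodesic complex submanifold of $\cD$ is either a ball of dimension at most $n/2$, or a component of $\{z\in\cD\mid z\subset W'\otimes\C\}$ for a real subspace $W'\subset V_\sigma$ of signature $(2,n')$ (see \cite{Kl} for the compact dual). Since $\dim Y=n-r>n/2$, the domain $\cD'$ of \textbf{3.2} is of the second kind, with $n'\ge n-r\ge2$.

Suppose that $Y\ne\cD'$. Then $n'\ge3$, and $\cD'$ is irreducible. By Proposition \ref{prop:stab} (iii), $H_Y(\R)^+$ acts trivially on $W'$. Let $W\subset V$ be the fixed space of $H_Y(\Q)\cap H_Y(\R)^+$. Since $W_\sigma\supset W'$, the space $U=W^\perp$ is definite, $\dim W>n/2+2$, and $H_Y\subset\mathrm{Res}_{F/\Q}\SO(U)$.

We compute the rank over $\overline\Q_p$, one factor $\SO(V)$ at a time. Put $l=\lfloor n/2\rfloor+1$. Let $e_1,\dots,e_l$ be weight vectors spanning the isotropic flag of $B$, with weights $\varepsilon_1,\dots,\varepsilon_l$, and let $w_1,\dots,w_l\in W$ be orthogonal and anisotropic. The functions
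\[
 g\longmapsto\det\bigl((w_a,ge_b)\bigr)_{1\le a,b\le j}\qquad(1\le j\le l)
\]
are left $\SO(U)$-invariant and transform under $B$ by $\varepsilon_1+\dots+\varepsilon_j$. They are nonzero, since we can arrange that $ge_a=w_a+w_a'$ with every $w_a'$ orthogonal to $w_1,\dots,w_l$. Hence $\Lambda$ has finite index in the character group of $T$, and $\rk_p(G/H_Y)=\dim\cH_p$. This contradicts Theorem \ref{th:A}.

Thus $Y=\cD'$. The group $G'(\Q)\cap G'(\R)^+$ is dense in $G'(\R)^+$, so it acts absolutely irreducibly on $W'$. Since $2\dim W'>\dim V$, the space $W'\otimes\C$ is its only irreducible submodule of this dimension in $V_\sigma\otimes\C$. It is therefore defined over $F$, and $Y$ is a component of some $\cD_U$.

Conversely, suppose that every branch $Y$ of $Z$ is a component of some $\cD_U$, and put $W=U^\perp$. The function $m_Y$ is invariant under $\mathrm{Spin}(W)(F)$. By strong approximation it is invariant under $\mathrm{Spin}(W)(\Af)$. So Lemma \ref{lem:direct} (ii) applies to the functions
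\begin{equation}\label{eq:f}
 f(L)=m_Y(g,L)\qquad(L\in\cL)
\end{equation}
at every good prime $\gp$. Define Hecke operators at $\gp$ by
\[
 (f|\tau_\gp)(L)=\sum_{M\subset L}\sum_{L'\supset M}\sgn(L)\sgn(L')f(L'),\qquad
 (f|\tau'_\gp)(L)=\sum_{M\subset L}\sum_{L'\supset M}f(L').
\]
They are nonzero, because the coefficient of $f(L)$ is positive. By Lemma \ref{lem:direct} (i), $\tau_\gp$ annihilates $f_+$ and $\tau'_\gp$ annihilates $f_-$. For $\gp\mid p$, the product $\tau_\gp\tau'_\gp$ is a nonzero element of $\Ann_p(Z)$. \qed

\subsection{Proof of Theorem \ref{th:C} (ii)}
The multiplicity function of (\ref{eq:kudla}) along $\cD_U$ is invariant under $\SO(U^\perp)(\Af)$. So the first assertion follows from Lemma \ref{lem:direct}.

Suppose that $Z$ satisfies the symmetry at almost all $\gp$. Then $Z|\tau_\gp=0$ for these primes. By (i), each branch $Y$ is a component of some $\cD_U$. Put $W=U^\perp$. Since $G(\Q)_Y$ preserves $U$, Lemma \ref{lem:twist} applies to the functions (\ref{eq:f}). Hence $m_Y$ is invariant under $\SO(W_\gp)$ for almost all $\gp$. It is also invariant under $\SO(W)(F)\cap\SO(W_\sigma)^+$. By weak approximation, it is invariant under all of $\SO(W)(\Af)$.

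Some element of $\SO(W)(F)$ exchanges the two components of $\cD_U$, so they have the same multiplicity function. This function is a finite linear combination of characteristic functions of sets
\[
 \Sigma=G(\Q)_U\,\SO(W)(\Af)\,g_0K,
\]
where $G(\Q)_U$ is the stabilizer of $U$. It remains to realize one such characteristic function by a special cycle.

Let $x_0\in V^r$ be a basis of $U$, with Gram matrix $\beta$. The orbit $Kg_0\inv x_0$ is compact and open in the closed set of elements of $V(\Af)^r$ with Gram matrix $\beta$. Extend its characteristic function to a $K$-invariant Schwartz function $\varphi$. By Witt's theorem, all branches of $Z(\beta,\varphi)$ lie in $G(\Q)$-translates of $\cD_U$. The multiplicity along $\cD_U$ at $g$ is the number of cosets $\gamma\in G(\Q)_U/\SO(W)(F)$ with $g\in\gamma\,\SO(W)(\Af)g_0K$. This number is a positive constant on $\Sigma$ and is zero elsewhere, as required. \qed

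\section{Borcherds lifts}

We keep the notation of Section 4, with $r=1$ and $n\ge3$. Let $\Psi$ be a meromorphic automorphic form on $\Sh_K$, that is, a meromorphic section of a power of the tautological line bundle which is nonzero on each component. We say that $\Psi$ satisfies the \emph{multiplicative symmetry} at a good prime $\gp$ if
\begin{equation}\label{eq:mult}
 \prod_{L\in\cL^+(M)}\Psi(z;g,L)\Big/\prod_{L\in\cL^-(M)}\Psi(z;g,L)
\end{equation}
is locally constant in $z\in\cD$ for all $g$ and $M$.

\begin{proof}[Proof of Corollary \ref{cor:D}]
The quotient (\ref{eq:mult}) is a meromorphic function invariant under an arithmetic group. By compactness or by the Koecher principle, it is locally constant if and only if its divisor is zero. Hence $\Psi$ satisfies the multiplicative symmetry at $\gp$ if and only if $\dv\Psi$ satisfies (\ref{eq:sym}). Now apply Theorem \ref{th:C} (ii).
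\end{proof}

For the lattices of \cite{HM1}, Bruinier's converse theorem (\cite{Br}, Theorem 5.12) identifies the forms with such divisors with the lifts of Borcherds (\cite{Bo}).

For an integer-valued $\tau\in\cH_p$, put
\[
 \Psi^\tau(z;g)=\prod_{h\in G(\Q_p)/K_p}\Psi(z;gh)^{\tau(h)}.
\]
The divisor of $\Psi^\tau$ is $(\dv\Psi)|\tau$. Thus, by Theorem \ref{th:C} (i), if $\Psi^\tau$ is constant for a single nonzero $\tau$ at a good prime, then all zeros and poles of $\Psi$ lie on Heegner divisors.

\section{Automorphic Green functions}

Let $\Sh_K$ be a compact Shimura variety and let $\Delta\ge0$ be its Laplace operator. For a cycle $Z$ of pure dimension, let $\mu_Z$ be the distribution given on $\cD\times\{g\}$ by $\sum_Ym_Y(g)\vol_Y$. For $s>0$, the \emph{automorphic Green function} of $Z$ is
\[
 \Phi_Z=(\Delta+s)\inv\mu_Z .
\]
For a Heegner divisor this is, up to normalization, the function studied by Bruinier (\cite{Br}) and by Oda and Tsuzuki (\cite{OT}). By a Hecke--Maass form we mean a joint eigenfunction of $\Delta$ and $\cH_p$.

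\begin{proof}[Proof of Corollary \ref{cor:E}]
The maps $Z\mapsto\mu_Z\mapsto\Phi_Z$ are injective and commute with $\cH_p$. This gives the first assertion. The space $L^2(\Sh_K)$ has an orthonormal basis of Hecke--Maass forms $\phi_j$, with Satake parameters $\chi_j$, and
\[
 \mu_Z|\tau=\sum_j\widehat\tau(\chi_j)\Bigl(\int_Z\overline{\phi_j}\Bigr)\phi_j .
\]
So $\Ann_p(Z)$ is the ideal of the set of those $\chi_j$ for which the period is nonzero. The second assertion now follows from Theorem \ref{th:A} (ii).
\end{proof}

\section{Proof of Theorem \ref{th:local}}

\subsection{Reduction}
We return to the notation of Section 2. Let $f$ be as in Theorem \ref{th:local}, and let $P=MN$ be a standard parabolic $k$-subgroup. We call $g\in G(k)$ \emph{$N$-free} if $g\inv Hg\cap N=1$. Orbits of unipotent groups on affine varieties are closed. So for such $g$, the map $n\mapsto Hgn$ is a closed immersion of $N$ into $X$, and the integrand of
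\[
 f^g(h)=\int_{N(k)}f(gnh)\,dn\qquad(h\in G(k))
\]
has compact support. We have $(f|\tau)^g=f^g|\tau$. Put
\[
 \Omega_P(f)=\{g\in G(k)\mid g\text{ is $N$-free and }f^g(1)\ne0\}.
\]

We will use Rosenlicht's theorem in the following form (\cite{PV}, \S\S2.3 and 3.2). Every $N$-invariant rational function on $X$ is a quotient of elements of $R^N$. The transcendence degree of $R^N$ is the least codimension of an $N$-orbit. Moreover there is a nonzero $\phi_0\in R^N$ such that $R^N$ separates the $N$-orbits on which $\phi_0\ne0$.

Let $P_H=M_HN_H$ be the largest standard parabolic subgroup to which all characters in $\Lambda$ extend. It is defined over $k$, and $R^{N_H}=R^{N_B}$.

\begin{proposition}\label{prop:radon}
The set $\Omega_{P_H}(f)$ is Zariski dense in $G$.
\end{proposition}

We first deduce the theorem from this proposition. In the rest of this subsection, $P=MN$ stands for $P_H$ and $r=\rk_k(G/H)$.

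The highest weights of $R$ form a Galois stable monoid. Summing over Galois orbits, we find linearly independent highest weights $\lambda_1,\dots,\lambda_r\in\Lambda_k$. Let $\phi_1,\dots,\phi_r\in R$ be highest weight vectors for them, and define
\[
 \omega\colon M(k)\to\Z^r,\qquad \omega(m)=(\ord\lambda_1(m),\dots,\ord\lambda_r(m)).
\]
Choose $g\in\Omega_P(f)$ at which $\phi_0,\dots,\phi_r$ are nonzero, and let $\psi$ be the restriction of $f^g$ to $M(k)$. Every element of $R$ is bounded on the support of $f$, and $\phi_i(gnm)=\phi_i(g)\lambda_i(m)$ for $i\ge1$. Hence each coordinate of $\omega$ is bounded below on $\supp\psi$. So $\omega$ attains a lexicographic minimum there, say at $m_1$. For a finite sum with nonzero coefficients $a_j$ and distinct values $\omega(z_j)$, this gives
\begin{equation}\label{eq:lead}
 \sum_ja_j\,\psi(m_1z_{j_0}\inv z_j)=a_{j_0}\psi(m_1)\ne0,
\end{equation}
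where $j_0$ is the index with the largest $\omega(z_j)$.

Let $\cH_M$ be the Hecke algebra of $(M(k),M(\go))$. The restriction of $f^g|\tau$ to $M(k)$ is $\psi|\tau_M$, where $\tau_M(m)=\int_{N(k)}\tau(mn)\,dn$. Up to a twist by $\delta_P^{1/2}$, the map $\tau\mapsto\tau_M$ is the inclusion of $\C[\Xi]^{\cW}$ into the invariants of the Weyl group of $M$. So $\cH_M$ is finite over $\cH$, and
\[
 \dim\cH/\Ann(f)\ge\dim\cH_M/\Ann(\psi).
\]
The center of $M(k)$ contains a free abelian group of rank $r$ on which $\omega$ is injective. By (\ref{eq:lead}), its group algebra embeds into $\cH_M/\Ann(\psi)$. This proves Theorem \ref{th:local} (i).

Now let $f$ be $H(k)$-invariant, and let $g$ be any $N$-free element with $\phi_0(g)\ne0$. Let $M_0\subset M$ be the common kernel of the characters in $\Lambda$. It acts trivially on $R^N$. Hence for $m_0\in M_0(k)$ we have $Hgm_0=Hgn_0$ with some $n_0\in N$. This $n_0$ is unique and therefore $k$-rational. It follows that
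\[
 f^g(m_0h)=\delta_P(m_0)\int_{N(k)}f(gm_0nh)\,dn=\delta_P(m_0)f^g(h).
\]
A cocharacter of $A$ orthogonal to $\Lambda_k$ is orthogonal to $\Lambda$. So the Cartan decomposition of $M(k)$ shows that $\ker\omega=M_0(k)M(\go)$. Thus $f^g(m)=\delta_P(m)u(m)$, where $u$ is a function on the lattice $\Pi=M(k)/\ker\omega$. The operator $\tau$ acts on $u$ by the element
\[
 \tau^\flat=\int_{M(k)}\tau_M(m)\delta_P(m)[m]\,dm
\]
of the group algebra $\C[\Pi]$.

The characters $\chi$ of $\Pi$ correspond to the points of $\Xi_H$. The value of $\tau^\flat$ at $\chi$ is $\widehat\tau(\delta_P\delta^{-1/2}\chi)$. This equals $\widehat\tau(\delta^{1/2}\chi)$, since the two parameters are conjugate under the longest element of the Weyl group of $M$. Hence $\tau^\flat=0$ if and only if $\tau\in I_H$.

If $\tau\in I_H$, then $(f|\tau)^g=0$ for all $N$-free $g$ with $\phi_0(g)\ne0$. Proposition \ref{prop:radon}, applied to $f|\tau$, shows that $f|\tau=0$. If $\tau\notin I_H$, we take the element $g$ chosen for (\ref{eq:lead}). The same leading term argument gives $u|\tau^\flat\ne0$, so $f|\tau\ne0$. This proves Theorem \ref{th:local} (ii).

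\subsection{A convexity lemma}
The difficulty in Proposition \ref{prop:radon} is that the terms of the integral may cancel. The next lemma produces unipotent orbits which meet the support in a single point.

Let $M$ be a standard Levi subgroup, and let $k'/k$ be a finite unramified extension which splits it, with ring of integers $\go'$. Let $E$ be an irreducible representation of $M$ over $k'$ with $\dim E>1$. Let $E_0\subset E$ be the lattice dual to the Weyl module over $\go'$ in $E^*$ (\cite{Ja}, II.2 and II.8). It is stable under $M(\go')$ and is the direct sum of its weight spaces. Its reduction has a simple socle with the same highest weight as $E$. In particular,
\begin{equation}\label{eq:socle}
 E_0\otimes\bar\kappa\ \text{ contains no nonzero vector fixed by }M^{\der}(\bar\kappa).
\end{equation}
Let $\|\cdot\|$ be the norm on $E$ with unit ball $E_0$ and nonzero values in $q^{\Z}$.

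\begin{lemma}\label{lem:convex}
Let $v\in E$ be nonzero. There are a proper standard parabolic $k$-subgroup of $M$, with unipotent radical $N'$, and a set of elements $c\in M(\go)$ which is Zariski dense in $M$, such that
\[
 \|(cn)\inv v\|>\|v\|\qquad\text{for all }n\in N'(k)\setminus N'(\go).
\]
\end{lemma}

\begin{proof}
We may assume that $\|v\|=1$. Let $\cB$ be the Bruhat--Tits building of $M^{\der}(k)$ (\cite{Tit}). It is a proper CAT(0) space. Let $A_1\subset A$ be the maximal split torus of $M^{\der}$. We identify its apartment with $X_*(A_1)\otimes\R$, the origin $o$ being the vertex with stabilizer $M^{\der}(\go)$. For a point $a$ of this apartment and $h\in M^{\der}(k)$, put
\[
 d(h\cdot a)=\max_\chi\bigl(\log_q\|(h\inv v)_\chi\|-\langle\chi,a\rangle\bigr),
\]
where $\chi$ runs over the weights of $E$ and the subscript denotes the weight component. This is a well-defined function on $\cB$. Indeed, it suffices to check this on the building over $k'$. There it follows from the defining relations of the building, since a root element $x_\alpha(t)$ maps $(E_0)_\chi$ into $\bigoplus_{i\ge0}t^i(E_0)_{\chi+i\alpha}$. On every apartment, $d$ is a maximum of affine functions with slopes in a fixed finite set. So $d$ is convex and continuous, and
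\[
 C=\{x\in\cB\mid d(x)\le0\}
\]
is a closed convex set containing $o$.

We claim that $o$ is not an interior point of $C$. Otherwise, for every $c\in M^{\der}(\go)$, the reduction of $c\inv v$ would involve only weights trivial on $A_1$. The stabilizer $J\subset M^{\der}(\bar\kappa)$ of the reduction of $v$ would then contain $cA_1(\bar\kappa)c\inv$ for all $c\in M^{\der}(\kappa)$. Let $N_\alpha$ be the root group of a simple relative root or of its negative. For $u\in N_\alpha(\kappa)$ and $t\in A_1(\bar\kappa)$, we have $u\,(tu\inv t\inv)\in J$. Letting $t$ contract $N_\alpha$ gives $u\in J$, as $J$ is Zariski closed. The image of $J\cap N_\alpha$ in the vector space $N_\alpha/[N_\alpha,N_\alpha]$ thus contains the $\kappa$-points. It is also stable under $A_1$, which acts by scalars through $\alpha$. So it is the whole space, and $N_\alpha\subset J$. These groups generate $M^{\der}(\bar\kappa)$, contrary to (\ref{eq:socle}). This proves the claim.

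Let $y\notin C$, let $z$ be its nearest point in $C$, and let $\rho$ be a unit speed geodesic ray from $z$ through $y$. The angle at $z$ between $y$ and any other point of $C$ is at least $\pi/2$ (\cite{BH}, II.2.4). Hence
\begin{equation}\label{eq:normal}
 \mathrm{dist}(\rho(t),x)^2\ge t^2+\mathrm{dist}(\rho(0),x)^2\qquad(t\ge0,\ x\in C).
\end{equation}
By the claim, we can let $y$ tend to $o$. A subsequence of the rays converges to a ray $\rho$ from $o$ which satisfies (\ref{eq:normal}). We can write $\rho(t)=c_0\cdot(t\eta)$ with $c_0\in M^{\der}(\go)$ and a dominant unit vector $\eta$. Let $N'$ be the unipotent radical of the proper standard parabolic subgroup defined by $\eta$.

The elements $c\in M^{\der}(\go)$ with $c\cdot\eta=c_0\cdot\eta$ form a nonempty open set. For such $c$, the ray $c\cdot(t\eta)$ passes through $\rho(1)$, whose nearest point in $C$ is $o$. So this ray also satisfies (\ref{eq:normal}). Let $n\in N'(k)$ with $\|(cn)\inv v\|\le1$, which means that $x=cn\cdot o$ lies in $C$. For large $t$ the element $n$ fixes $t\eta$, and then $\mathrm{dist}(c\cdot(t\eta),x)=t$. By (\ref{eq:normal}) we get $x=o$, that is, $n\in N'(\go)$.

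Finally, we may multiply $c$ by any $\go$-point of the connected center of $M$, since such a point acts on $E$ by a unit. The resulting set is Zariski dense in $M$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:radon}}
The set $\Omega_G(f)=\supp f$ is open in $G(k)$, hence Zariski dense. Let $P=MN$ be minimal among the standard parabolic $k$-subgroups for which $\Omega_P(f)$ is Zariski dense. We must show that $P=P_H$.

Suppose that $R^N$ contains an irreducible $M$-submodule of dimension greater than one. We may take it to be defined over $k'$, and we write it as $E^*$. For $g\in G(k)$, let $v_g\in E$ be evaluation at $g$. Then $v_{gnm}=m\inv v_g$ for $n\in N(k)$ and $m\in M(k)$. The elements $g\in\Omega_P(f)$ with $v_g\ne0$ are Zariski dense. Fix one of them, and let $\psi$ be the restriction of $f^g$ to $M(k)$.

Since the functions in $E^*$ are bounded on $\supp f$, the norm $\|m\inv v_g\|$ is bounded on $\supp\psi$. Let $m_1\in\supp\psi$ be a point at which it is maximal. Apply Lemma \ref{lem:convex} to $m_1\inv v_g$, and put $m=m_1c$ with $c$ as in the lemma. Then $\psi(mn')=0$ for $n'\in N'(k)\setminus N'(\go)$, and so
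\[
 \int_{N(k)N'(k)}f(gmu)\,du=\delta_P(m)\inv\int_{N'(k)}\psi(mn')\,dn'
 =\delta_P(m)\inv\vol(N'(\go))\,\psi(m_1)\ne0.
\]

Moreover, $gm$ is $NN'$-free. Indeed, the stabilizer of $v_{gm}$ in $N'$ has a bounded group of $k$-points by the lemma, and is therefore trivial. If $nn'$ fixes $Hgm$, then $n'$ fixes $v_{gm}$, so $n'=1$. Then $n=1$ as well, because $gm$ is $N$-free.

Thus $gm\in\Omega_{P'}(f)$, where $P'\subsetneq P$ is the standard parabolic subgroup with unipotent radical $NN'$. As $c$ varies, we see that the Zariski closure of $\Omega_{P'}(f)$ contains $gM$, and hence contains $g$. So the union of the sets $\Omega_{P'}(f)$ over the finitely many $P'\subsetneq P$ is Zariski dense. One of these sets is then dense, which contradicts the minimality of $P$.

Therefore $M$ acts on $R^N$ through characters. It follows that $P\subset P_H$ and $R^N=R^{N_B}=R^{N_H}$. Since $N$ and its subgroup $N_H$ have a free orbit on $X$, comparing transcendence degrees gives $\dim N=\dim N_H$. Hence $P=P_H$. This completes the proofs of Proposition \ref{prop:radon} and Theorem \ref{th:local}. \qed

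\section{Examples}

In this section $G$ is split at $p$. Then the rank of $G$ minus $\rk_p(G/H)$ is the rank of a generic stabilizer of $H$ on $\mathrm{Lie}(G)/\mathrm{Lie}(H)$. For a symmetric pair, $\rk_p(G/H)$ is the rank of the symmetric space (\cite{Tim}, \S\S9 and 26).

\subsection{Orthogonal Shimura varieties}
Let $F=\Q$ and let $Y$ be a component of $\cD_U$, with $\dim U=r<n/2$. Then $H_Y=\SO(U)\times\SO(U^\perp)$, and $\Lambda\otimes\Q$ is spanned by $\varepsilon_1,\dots,\varepsilon_r$. So an operator annihilates $Z(Y,g)$ if and only if its Satake transform vanishes at all points
\[
 (t_1,\dots,t_r,\,p^{n/2-r},\,p^{n/2-r-1},\dots)\qquad(t_i\in\C^\times).
\]

Next let $n=2r\ge4$, and suppose that $V$ underlies a hermitian space of signature $(1,r)$ over an imaginary quadratic field. The associated ball $Y$ has codimension $r$ and is not a component of any $\cD_U$. Its stabilizer is the unitary group, and $\rk_p(G/H_Y)=\lfloor(r+1)/2\rfloor<r+1$. So $Z(Y,g)$ has nonzero symmetries, and the range in Theorem \ref{th:C} (i) is optimal.

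\subsection{Siegel modular varieties}
Let $G=\mathrm{PGSp}_{2d}$ and $K=G(\widehat\Z)$. Then $\Sh_K$ is the moduli space $\cA_d$ of principally polarized abelian varieties of dimension $d$, and our results apply at every prime.

For $1\le a\le d/2$, the locus of products $\cA_a\times\cA_{d-a}$ corresponds to a symmetric pair of rank $a$. Its symmetries form a prime ideal of height $d-a$.

For $d\ge4$, the locus $\cA_1\times\cA_1\times\cA_{d-2}$ corresponds to $\Sp_2\times\Sp_2\times\Sp_{2d-4}$, which is not spherical in $\Sp_{2d}$. The generic stabilizer is locally isomorphic to $\mathrm{GL}_1\times\Sp_{2d-8}$. So the symmetries of this locus form a prime ideal of height $d-3$.

On the other hand, the closure of the locus of Jacobians is Hodge generic. By Corollary \ref{cor:B}, for $d\ge4$ it is not a component of any cycle with a nonzero symmetry.

\subsection{The Siegel modular forms $\chi_{10}$ and $\chi_{12}$}
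Let $d=2$. The special divisors of $\cA_2$ are the Humbert surfaces. The divisor of $\chi_{10}$ is a multiple of the locus $\cA_1\times\cA_1$, so its symmetries at any prime form a prime ideal of height one.

Heim and Murase showed that $\chi_{12}$ violates their multiplicative symmetry at $p=2$, and so is not a Borcherds lift (\cite{HM1}, Section 8). Its divisor therefore has a component which is not a Humbert surface. Corollary \ref{cor:B} now gives the following.

\begin{theorem}
For every prime $p$ and every nonzero integer-valued $\tau\in\cH_p$, the product $\chi_{12}^{\,\tau}$ of Hecke translates of $\chi_{12}$ has a zero or a pole.
\end{theorem}

\begin{thebibliography}{HM2}

\bibitem[An]{An}
Y. Andr\'e,
\emph{Mumford--Tate groups of mixed Hodge structures and the theorem of the fixed part},
Compositio Math. \textbf{82} (1992), 1--24.

\bibitem[Bo]{Bo}
R. E. Borcherds,
\emph{Automorphic forms with singularities on Grassmannians},
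Invent. Math. \textbf{132} (1998), 491--562.

\bibitem[BH]{BH}
M. R. Bridson and A. Haefliger,
\emph{Metric Spaces of Non-Positive Curvature},
Grundlehren Math. Wiss. \textbf{319}, Springer, 1999.

\bibitem[Br]{Br}
J. H. Bruinier,
\emph{Borcherds Products on $O(2,l)$ and Chern Classes of Heegner Divisors},
Lecture Notes in Math. \textbf{1780}, Springer, 2002.

\bibitem[Ca]{Ca}
P. Cartier,
\emph{Representations of $p$-adic groups: a survey},
Proc. Sympos. Pure Math. \textbf{33}, Part 1 (1979), 111--155.

\bibitem[EY]{EY}
B. Edixhoven and A. Yafaev,
\emph{Subvarieties of Shimura varieties},
Ann. of Math. \textbf{157} (2003), 621--645.

\bibitem[HM1]{HM1}
B. Heim and A. Murase,
\emph{Symmetries for Siegel theta functions, Borcherds lifts and automorphic Green functions},
arXiv:1003.2248.

\bibitem[HM2]{HM2}
B. Heim and A. Murase,
\emph{A characterization of holomorphic Borcherds lifts by symmetries},
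Int. Math. Res. Not. (2015), no. 21, 11150--11185.

\bibitem[Ja]{Ja}
J. C. Jantzen,
\emph{Representations of Algebraic Groups},
2nd ed., Amer. Math. Soc., 2003.

\bibitem[Kl]{Kl}
S. Klein,
\emph{Totally geodesic submanifolds of the complex quadric},
Differential Geom. Appl. \textbf{26} (2008), 79--96.

\bibitem[Kn]{Kn}
F. Knop,
\emph{A Harish-Chandra homomorphism for reductive group actions},
Ann. of Math. \textbf{140} (1994), 253--288.

\bibitem[Ku]{Ku}
S. S. Kudla,
\emph{Algebraic cycles on Shimura varieties of orthogonal type},
Duke Math. J. \textbf{86} (1997), 39--78.

\bibitem[Mo]{Mo}
B. Moonen,
\emph{Linearity properties of Shimura varieties, I},
J. Algebraic Geom. \textbf{7} (1998), 539--567.

\bibitem[Mu]{Mu}
D. Mumford,
\emph{Hirzebruch's proportionality theorem in the non-compact case},
Invent. Math. \textbf{42} (1977), 239--272.

\bibitem[OT]{OT}
T. Oda and M. Tsuzuki,
\emph{Automorphic Green functions associated with the secondary spherical functions},
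Publ. Res. Inst. Math. Sci. \textbf{39} (2003), 451--533.

\bibitem[PV]{PV}
V. L. Popov and E. B. Vinberg,
\emph{Invariant theory},
in: Algebraic Geometry IV, Encyclopaedia Math. Sci. \textbf{55}, Springer, 1994.

\bibitem[Ra]{Ra}
S. Rallis,
\emph{Langlands' functoriality and the Weil representation},
Amer. J. Math. \textbf{104} (1982), 469--515.

\bibitem[Sa]{Sa}
Y. Sakellaridis,
\emph{On the unramified spectrum of spherical varieties over $p$-adic fields},
Compositio Math. \textbf{144} (2008), 978--1016.

\bibitem[Tim]{Tim}
D. A. Timashev,
\emph{Homogeneous Spaces and Equivariant Embeddings},
Encyclopaedia Math. Sci. \textbf{138}, Springer, 2011.

\bibitem[Tit]{Tit}
J. Tits,
\emph{Reductive groups over local fields},
Proc. Sympos. Pure Math. \textbf{33}, Part 1 (1979), 29--69.

\end{thebibliography}
\end{document}
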